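\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\td}{\tilde{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A finite-dimensional proof of the duality between gradient estimates and Wasserstein controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Kuwada's theorem that an $L^q$-gradient estimate for a Markov kernel is equivalent to an $L^p$-Wasserstein control, for all conjugate exponents $p,q\in[1,\infty]$. We apply the gradient estimate to one explicit smooth function of finitely many distances, and obtain the required coupling by maximizing over a vector in $\R^n$. The proof uses no Hamilton--Jacobi theory, no Kantorovich duality theorem and no measurable selection. It works on any Polish geodesic space, without a reference measure.
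\end{abstract}

\noindent\textbf{Key words:} Wasserstein distance, gradient estimate, Markov kernel, entropic regularization

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 49Q22, 60J35, 30L99

\section{Introduction}\label{sec:intro}

The stability of a diffusion with respect to its starting point can be measured on functions or on distributions. For a heat semigroup $P_t$, the first viewpoint leads to the gradient estimate
\begin{equation}\label{eq:G0}
|\nabla P_tf|\le \e^{-kt}P_t(|\nabla f|^q)^{1/q},
\end{equation}
and the second to the Wasserstein control
\begin{equation}\label{eq:C0}
d^W_p(P_t^*\mu,P_t^*\nu)\le \e^{-kt}d^W_p(\mu,\nu).
\end{equation}
On a complete Riemannian manifold, M.-K.~von Renesse and K.-Th.~Sturm \cite{RS} related both inequalities to the bound $\mathrm{Ric}\ge k$. K.~Kuwada \cite[Theorem~2.2]{K10} then showed that, when $p^{-1}+q^{-1}=1$, their equivalence has nothing to do with curvature: it holds for a single Markov kernel on a metric space. The purpose of this paper is to give a simpler proof of his theorem (see Theorem~\ref{th:main}).

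The hard direction is from \eqref{eq:G0} to \eqref{eq:C0}. In \cite{K10}, the Kantorovich duality expresses the transport cost through the Hopf--Lax semigroup $Q_s$. One then differentiates $s\mapsto P_tQ_sf(\gamma_s)$ along a geodesic $\gamma$ and uses the Hamilton--Jacobi equation for $Q_sf$. To justify this, \cite{K10} assumes a doubling measure, a Poincar\'e inequality and a continuous transition density. A finer analysis of $Q_s$ later removed these assumptions; see Kuwada \cite{K13} and, for $p=2$, L.~Ambrosio, N.~Gigli and G.~Savar\'e \cite[Section~3]{AGS}. D.~Bakry, I.~Gentil and M.~Ledoux \cite{BGL} recast the argument as a commutation property of $P_t$ and $Q_s$. For $p=2$ there is also a deduction of a few lines from the dynamic dual formula for $d_2^W$ (see \cite[Section~8]{LMS} and \cite[Section~3]{BE}). There the work lies in the formula, which represents $d^W_2$ by subsolutions of the Hamilton--Jacobi equation. Thus all these proofs combine a duality theorem with an analysis of that equation.

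Our proof needs neither. We fix a \emph{finitely supported} measure $\nu=\sum_im_i\delta_{w_i}$ and show that the distance from the transition probability $P_x$ to $\nu$ is a $1$-Lipschitz function of $x$. The test function is a smoothed minimum $g_a$ of the functions $d(\cdot,w_i)^p-a_i$, where $a\in\R^n$. When $a$ maximizes $Pg_a(x)+\sum_im_ia_i$, the derivatives of $g_a$ in $a$ form a coupling of $P_x$ and $\nu$. The same derivatives appear in the chain rule for $|\nabla g_a|$, so Jensen's inequality bounds the right hand side of the gradient estimate by the cost of this coupling. This is the whole of Lemma~\ref{lem:key}; the theorem follows from it by weak approximation. No time parameter appears, and no differentiation theorem for Lipschitz functions is needed.

The ingredients have their own history. The function $g_a$ and the maximization over $a$ form the semi-dual problem of entropic optimal transport, in the form given by A.~Genevay, M.~Cuturi, G.~Peyr\'e and F.~Bach \cite[Section~2]{GCPB}; see also \cite{Cut}, and \cite{AHA} for the problem without smoothing. We prove the few properties of it that we use. Estimating the gradient of the distance to a fixed measure through dual potentials is also a step in the work of M.~Fornasier, G.~Savar\'e and G.~E.~Sodini \cite{FSS} on Wasserstein Sobolev spaces. What is new here, to our knowledge, is the use of the finite entropic problem to prove Kuwada's duality.

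Section~\ref{sec:frame} fixes the setting and states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:appl} records a by-product of the proof and illustrates it on the Heisenberg group.

\section{Framework and the main result}\label{sec:frame}

Let $(X,d)$ be a complete separable metric space with more than one point, and let $\td$ be a second distance on $X$, continuous on $X\times X$. Topological terms refer to $d$ unless we say otherwise. We suppose that both distances are geodesic. That is, for $\rho\in\{d,\td\}$ and $x,y\in X$ with $\ell=\rho(x,y)$, there is a curve $\gamma:[0,\ell]\to X$ from $y$ to $x$ with $\rho(\gamma_s,\gamma_t)=|s-t|$.

We write $\sP(X)$ for the Borel probability measures on $X$ with the weak topology, and $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$. For a continuous distance $\rho$ and $p\in[1,\infty]$, put
\[
\rho^W_p(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\|\rho\|_{L^p(\pi)}\in[0,\infty].
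\]
We will use three standard facts (see \cite[Lemma~4.4, Theorems~6.9 and 6.18]{Vil}).
\begin{itemize}
\item[(F1)] $\Pi(\mu,\nu)$ is weakly compact.
\item[(F2)] Finitely supported measures are dense in $\sP(X)$ and in $\sP(X\times X)$.
\item[(F3)] If $\rho=d\wedge R$ with $0<R<\infty$, and $p<\infty$, then $\rho^W_p$ is a distance on $\sP(X)$ which induces the weak topology.
\end{itemize}

For $\rho\in\{d,\td\}$ and $f:X\to\R$, the slope and the descending slope of $f$ are
\[
|\nabla_\rho f|(x):=\limsup_{\rho(x,y)\downarrow0}\frac{|f(x)-f(y)|}{\rho(x,y)},
\qquad
|\nabla^-_\rho f|(x):=\limsup_{\rho(x,y)\downarrow0}\frac{(f(x)-f(y))_+}{\rho(x,y)}.
\]
We set $\|\nabla_\rho f\|_\infty:=\sup_x|\nabla_\rho f|(x)$, and denote by $C_{b,L}(X)$ the bounded $d$-Lipschitz functions. The following mean value inequality is classical.

\begin{lem}\label{lem:mv}
Let $\rho\in\{d,\td\}$ and $0\le K<\infty$. If $h:X\to\R$ is $\rho$-continuous and $|\nabla^-_\rho h|\le K$ on $X$, then $h$ is $K$-Lipschitz for $\rho$. In particular, this is so whenever $\|\nabla_\rho h\|_\infty\le K$.
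\end{lem}

\begin{proof}
Let $\gamma:[0,\ell]\to X$ be a $\rho$-geodesic from $y$ to $x$, and let $K'>K$. The function $\varphi(s):=h(\gamma_s)-K's$ is continuous. If $s>0$, then $\varphi(t)>\varphi(s)$ for $t<s$ close to $s$. Hence $\varphi$ attains its maximum at $0$, and $h(x)-h(y)\le K'\ell$. For the last assertion, note that a function with finite slope is continuous.
\end{proof}

Let $x\mapsto P_x$ be a continuous map from $X$ to $\sP(X)$. We write $Pf(x):=\int f\,dP_x$ and $P^*\mu:=\int P_x\,\mu(dx)$. Since $P$ preserves bounded continuous functions, $P^*$ is continuous on $\sP(X)$.

\begin{thm}[Kuwada]\label{th:main}
Let $p,q\in[1,\infty]$ satisfy $p^{-1}+q^{-1}=1$. The following two conditions are equivalent.
\begin{enumerate}
\item For every $\mu,\nu\in\sP(X)$,
\begin{equation}\tag{$C_p$}\label{eq:C}
d^W_p(P^*\mu,P^*\nu)\le\td^W_p(\mu,\nu).
\end{equation}
\item For every $f\in C_{b,L}(X)$,
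\begin{equation}\tag{$G_q$}\label{eq:G}
\begin{cases}
|\nabla_{\td}Pf|(x)\le P(|\nabla_df|^q)(x)^{1/q}\ \text{ for all }x\in X & (q<\infty),\\[2pt]
\|\nabla_{\td}Pf\|_\infty\le\|\nabla_df\|_\infty & (q=\infty).
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:scope}
\begin{enumerate}
\item A proper length space is geodesic, so Theorem~\ref{th:main} contains \cite[Theorem~2.2]{K10}. We need neither properness nor Assumption~1 of that paper (doubling, Poincar\'e inequality and transition density). The extension to Polish geodesic spaces was obtained in \cite{K13}.
\item No moment condition is imposed on $\mu$, $\nu$ or $P_x$. The inequalities \eqref{eq:G0} and \eqref{eq:C0} correspond to $P=P_t$ and $\td=\e^{-kt}d$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We dispose of the easy direction first. The argument is that of \cite{K10}, arranged so that $p=\infty$ needs no separate treatment.

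\begin{prop}\label{prop:CG}
\eqref{eq:C} implies \eqref{eq:G}.
\end{prop}

\begin{proof}
Let $f\in C_{b,L}(X)$ and $L:=\|\nabla_df\|_\infty$. By Lemma~\ref{lem:mv}, $f$ is $L$-Lipschitz. For $x,y\in X$, \eqref{eq:C} gives $d^W_p(P_x,P_y)\le\td(x,y)$, while
\begin{equation}\label{eq:diff}
|Pf(x)-Pf(y)|\le\int|f(z)-f(w)|\,\pi(dz\,dw)\qquad\text{for all }\pi\in\Pi(P_x,P_y).
\end{equation}
When $p=1$, it follows that $|Pf(x)-Pf(y)|\le L\,\td(x,y)$, which proves $(G_\infty)$.

Let $p>1$ and $s:=p\wedge2$. For $r>0$, put
\[
S_r(z):=\sup_{0<d(z,w)<r}\frac{|f(z)-f(w)|}{d(z,w)}.
\]
This function is lower semicontinuous, is at most $L$, and decreases to $|\nabla_df|$ as $r\downarrow0$. Considering $d(z,w)<r$ and $d(z,w)\ge r$ separately, we see that
\[
|f(z)-f(w)|\le S_r(z)\,d(z,w)+Lr^{1-s}d(z,w)^s.
\]
We insert this in \eqref{eq:diff}, apply H\"older's inequality and take the infimum over $\pi$, to get
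\[
|Pf(x)-Pf(y)|\le P(S_r^q)(x)^{1/q}\,\td(x,y)+Lr^{1-s}\td(x,y)^s.
\]
Since $s>1$, we have $|\nabla_{\td}Pf|(x)\le P(S_r^q)(x)^{1/q}$. Now let $r\downarrow0$.
\end{proof}

The converse rests on the next lemma. We truncate $d$ in it so that the test functions are bounded.

\begin{lem}\label{lem:key}
Let $1\le p<\infty$ and suppose \eqref{eq:G}. Let $\rho:=d\wedge R$ with $0<R<\infty$, and let $\nu\in\sP(X)$ be finitely supported. Then $x\mapsto\rho^W_p(P_x,\nu)$ is $1$-Lipschitz for $\td$.
\end{lem}

\begin{proof}
Write $\nu=\sum_{i=1}^nm_i\delta_{w_i}$ with distinct $w_i$ and $m_i>0$, and put $\rho_i:=\rho(\cdot,w_i)$. Fix $\ep>0$. For $a\in\R^n$, define functions on $X$ by
\[
g_a:=-\ep\log\sum_{i=1}^nm_i\,\e^{(a_i-\rho_i^p)/\ep},
\qquad
\theta_{a,i}:=m_i\,\e^{(g_a+a_i-\rho_i^p)/\ep}.
\]
Then $\theta_{a,i}>0$, $\sum_i\theta_{a,i}=1$ and $\partial g_a/\partial a_i=-\theta_{a,i}$. Set
\begin{gather*}
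J_a(x):=Pg_a(x)+\sum_im_ia_i,\qquad F(x):=\sup_{a\in\R^n}J_a(x),\\
E_a(x):=\sum_iP(\theta_{a,i}\rho_i^p)(x).
\end{gather*}
We will show that $F$ approximates the transport cost and that $F^{1/p}$ is $1$-Lipschitz.

\medskip
\noindent\textbf{(i) The coupling.}
Fix $x\in X$ and let $M:=\max_i\log(1/m_i)$. The inequality $\theta_{a,i}\le1$ gives
\begin{equation}\label{eq:adm}
g_a(z)+a_i\le\rho(z,w_i)^p+\ep M\qquad\text{for all }z\in X\text{ and all }i.
\end{equation}
Integrating against any coupling of $P_x$ and $\nu$, we get $F(x)\le\rho^W_p(P_x,\nu)^p+\ep M$.

The supremum $F(x)$ is attained. Indeed, $J_a(x)$ is a $C^1$ function of $a$, and it is unchanged when the same constant is added to every $a_i$. On the set $\{\max_ia_i=0\}$, \eqref{eq:adm} gives $J_a(x)\le R^p+\ep M+\sum_im_ia_i$, which tends to $-\infty$ as $|a|\to\infty$.

Let $a$ be a maximizer. The equations $\partial J_a(x)/\partial a_i=0$ read $P\theta_{a,i}(x)=m_i$. Hence $\sum_i(\theta_{a,i}P_x)\otimes\delta_{w_i}$ is a coupling of $P_x$ and $\nu$, and the integral of $\rho^p$ against it is $E_a(x)$. Moreover, since $\log t\le t-1$,
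\[
\sum_i\theta_{a,i}(\rho_i^p-g_a-a_i)=\ep\sum_i\theta_{a,i}\log\frac{m_i}{\theta_{a,i}}\le\ep\sum_i(m_i-\theta_{a,i})=0.
\]
Integrating against $P_x$ gives $E_a(x)\le J_a(x)=F(x)$. Thus, for a maximizer $a$ at $x$,
\begin{equation}\label{eq:sandwich}
\rho^W_p(P_x,\nu)^p\le E_a(x)\le F(x)\le\rho^W_p(P_x,\nu)^p+\ep M.
\end{equation}

\medskip
\noindent\textbf{(ii) The slope.}
Let $a\in\R^n$ be arbitrary. Each $\rho_i$ is $1$-Lipschitz, and $g_a$ is a $C^1$ function of $(\rho_1,\dots,\rho_n)\in[0,R]^n$ with partial derivatives $p\,\theta_{a,i}\rho_i^{p-1}$. Hence $g_a\in C_{b,L}(X)$, and the chain rule and Jensen's inequality give
\[
|\nabla_dg_a|\le p\sum_i\theta_{a,i}\rho_i^{p-1}\le p\Big(\sum_i\theta_{a,i}\rho_i^p\Big)^{1/q}.
\]
Applying \eqref{eq:G} to $g_a$, we obtain
\begin{equation}\label{eq:slope}
|\nabla_{\td}J_a|\le p\,E_a^{1-1/p}\le pR^{p-1}.
\end{equation}
When $p=1$, the upper bounds in the last two displays are all to be read as $1$.

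By \eqref{eq:slope} and Lemma~\ref{lem:mv}, every $J_a$ is $pR^{p-1}$-Lipschitz for $\td$. Hence so is $F$. If $a$ is a maximizer at $x$, then $F(x)-F(y)\le J_a(x)-J_a(y)$ for all $y$. So \eqref{eq:slope} and \eqref{eq:sandwich} give
\[
|\nabla^-_{\td}F|(x)\le p\,E_a(x)^{1-1/p}\le p\,F(x)^{1-1/p}.
\]
Therefore $|\nabla^-_{\td}(F^{1/p})|\le1$: this is the chain rule where $F>0$, and it is trivial where $F=0$, because $F\ge0$. By Lemma~\ref{lem:mv}, $F^{1/p}$ is $1$-Lipschitz for $\td$. Letting $\ep\downarrow0$ in \eqref{eq:sandwich} finishes the proof.
\end{proof}

It remains to pass to the limit.

\begin{prop}\label{prop:GC}
\eqref{eq:G} implies \eqref{eq:C}.
\end{prop}

\begin{proof}
\textbf{(i) Truncated distances.}
Suppose $p<\infty$ and let $\rho=d\wedge R$. We claim that every $\pi\in\sP(X\times X)$, with marginals $\mu$ and $\nu$, satisfies
\begin{equation}\label{eq:trunc}
\rho^W_p(P^*\mu,P^*\nu)^p\le\int(\td\wedge R)^p\,d\pi.
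\end{equation}
By Lemma~\ref{lem:key}, $\rho^W_p(P_x,\eta)\le\td(x,y)+\rho^W_p(P_y,\eta)$ for every finitely supported $\eta\in\sP(X)$. By (F2) and (F3) we may let $\eta\to P_y$. As $\rho^W_p\le R$, this proves \eqref{eq:trunc} for $\pi=\delta_{(x,y)}$. Taking convex combinations of couplings extends it to finitely supported $\pi$. Both sides of \eqref{eq:trunc} are weakly continuous in $\pi$, by (F3) and the continuity of $P^*$ and $\td$. So the claim follows from (F2).

\medskip
\noindent\textbf{(ii) Conclusion.}
Now let $p\in[1,\infty]$, and take any $\pi\in\Pi(\mu,\nu)$ with $C:=\|\td\|_{L^p(\pi)}<\infty$. For $k\in\N$, the exponent conjugate to $p\wedge k$ is at least $q$, so the gradient estimate holds for it by H\"older's inequality. By \eqref{eq:trunc} with exponent $p\wedge k$ and $R=k$, the set
\[
\Pi_k:=\big\{\sigma\in\Pi(P^*\mu,P^*\nu)\ :\ \|d\wedge k\|_{L^{p\wedge k}(\sigma)}\le C+1/k\big\}
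\]
is nonempty. These sets decrease in $k$ and are compact by (F1), so they have a common element $\sigma$. Then
\[
\|d\|_{L^p(\sigma)}=\lim_{k\to\infty}\|d\wedge k\|_{L^{p\wedge k}(\sigma)}\le C.
\]
Taking the infimum over $\pi$ gives \eqref{eq:C}.
\end{proof}

Propositions~\ref{prop:CG} and \ref{prop:GC} together prove Theorem~\ref{th:main}.

\begin{remark}\label{rem:smooth}
The proof of Lemma~\ref{lem:key} fails with the plain minimum $g_a=\min_i(\rho_i^p-a_i)$. Take $X=\R$, $P_x=\delta_x$, $p=2$, $R=3$, $\nu=(\delta_0+\delta_2)/2$ and $x=0$. Up to a constant, the only maximizer is $a=(0,4)$, and $g_a(z)=\min\{z^2,z^2-4z\}$ near $0$. The slope of $g_a$ at $0$ is $4$, which exceeds the required bound $2\rho^W_2(\delta_0,\nu)=2\sqrt2$. At a tie, the slope of a minimum sees the steepest branch, whereas a coupling averages over the branches. Smoothing makes both of them use the same weights $\theta_{a,i}$.
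\end{remark}

\section{Applications}\label{sec:appl}

In examples, a gradient estimate is often first available for compactly supported functions. Our test functions are already of this kind when $X$ is proper, so no further approximation is needed.

\begin{cor}\label{cor:support}
If \eqref{eq:G} holds for all Lipschitz functions with bounded support, then \eqref{eq:C} holds. Consequently \eqref{eq:G} holds for all $f\in C_{b,L}(X)$.
\end{cor}

\begin{proof}
In the proofs of Lemma~\ref{lem:key} and Proposition~\ref{prop:GC}, the gradient estimate is applied only to the functions $g_a$. Each of them is constant outside the balls of radius $R$ about $w_1,\dots,w_n$, and subtracting a constant changes neither side of \eqref{eq:G}. The last assertion follows from Proposition~\ref{prop:CG}.
\end{proof}

\begin{example}\label{ex:heis}
Let $X$ be the three-dimensional Heisenberg group, with its Carnot--Carath\'eodory distance $d$, horizontal gradient $\nabla_H$ and subelliptic heat semigroup $P_t$. By \cite{Li,BBBC}, there is a constant $K$ such that
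\[
|\nabla_HP_tf|\le K\,P_t(|\nabla_Hf|)\qquad\text{for all }t>0\text{ and }f\in C_c^\infty(X).
\]
Mollification turns this into $(G_1)$ for compactly supported Lipschitz functions, with $P=P_t$ and $\td=Kd$ (see \cite[Proposition~4.1]{K10}). Corollary~\ref{cor:support} then gives $(C_\infty)$. The coupling $\sigma$ in the proof of Proposition~\ref{prop:GC} shows that the heat distributions at time $t$ started from $x$ and $y$ can be coupled at distance at most $Kd(x,y)$ almost surely. This recovers the application in \cite[Section~4]{K10} without checking volume doubling or a Poincar\'e inequality.
\end{example}

\end{document}
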